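\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\subjclass[2020]{Primary 60F15, 60F17; Secondary 60G52, 60J65, 62G20}
\keywords{depth, consistency, rates of convergence, empirical processes, Brownian motion, stable processes}

\begin{document}

\title{Half-Region Depth over the Whole Path Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuelbs and Zinn proved consistency and $\sqrt n$ asymptotics for the empirical half-region depth of a smoothed process, uniformly over sets of functions satisfying compactness and entropy conditions. We show that for every smoothed process with continuous or cadlag paths, consistency holds uniformly over all functions in the path space, and we obtain rates for this convergence. For smoothed Brownian motion the uniform error has exact order $n^{-1/3}$. For symmetric stable processes we find its order up to logarithms, and for H\"older random fields we find the best possible exponent. For paths on an interval with more than one derivative the $\sqrt n$ rate holds on the whole space, and the normalized error has a limit law.
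\end{abstract}

\maketitle

\section{Introduction and Notation}

The half-region depth of L\'opez-Pintado and Romo \cite{LR} measures the centrality of a function $h$ by the smaller of the probabilities that a random curve stays above $h$ and that it stays below $h$. Kuelbs and Zinn \cite{KZ} found that this depth vanishes identically for Brownian motion and many other processes, and that the defect is cured by smoothing, that is, by adding an independent random level $Z$. Assuming that $Z$ has an absolutely continuous density with integrable derivative, they proved two limit theorems. Their Theorem 1 gives consistency uniformly over a set $E$ of functions whose intersections with closed sup-norm balls are compact. Their Theorem 2 gives the rate $\sqrt n$ uniformly over a compact $E$ whose sup-norm covering numbers satisfy
\begin{equation}\label{KZent}
\int_{0^+}\bigl(\log N(E,\eps,\|\cdot\|_\infty)\bigr)^{1/2}\eps^{-1/2}\,d\eps<\infty .
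\end{equation}
These conditions are restrictive. The unit ball of Lipschitz functions on $[0,1]$ violates \eqref{KZent}, and for Brownian data neither theorem covers the depths of all the sample curves, which are what one uses to rank the sample.

Here we dispense with the set $E$. Theorem \ref{cons} gives consistency uniformly over the entire path space when the paths are continuous or cadlag. It only requires that $Z$ have no atoms, and it contains Theorem 1 of \cite{KZ}. Theorem \ref{holder} gives rates over the entire space for fields on $[0,1]^d$ of H\"older smoothness $s\le2$. When $s>d$ it extends the conclusions of Theorem 2 of \cite{KZ} to all continuous functions and adds a limit law for the uniform error. When $s<d$ the rate is $n^{-s/(s+d)}$, and Corollary \ref{sharp} shows that this cannot be improved. Theorem \ref{levy} treats the principal examples of \cite{KZ}. For Brownian motion the uniform error is of exact order $n^{-1/3}$, and for the symmetric $\alpha$-stable process it is of order $n^{-1/(1+\max(\alpha,1))}$ up to logarithmic factors. We do not know the correct power of the logarithm when $\alpha<2$, or when $s=d$.

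Our setting is that of \cite{KZ}. Let $M(T)$ be a linear space of bounded real functions on $T$ that contains the constants, and suppose there is a countable $T_0\subseteq T$ with $\sup_Th=\sup_{T_0}h$ for all $h\in M(T)$. Throughout,
\[
X(t)=Y(t)+Z,\qquad t\in T,
\]
where $Y$ has paths in $M(T)$ and $Z$ is a real random variable independent of $Y$. The copies $X_i=Y_i+Z_i$ come from i.i.d.\ pairs $(Y_i,Z_i)$, realized as coordinates on a product space, and $P_n$ is their empirical measure. With $\preceq$ denoting the pointwise order, put
\[
G(h)=P(X\succeq h),\qquad F(h)=P(X\preceq h),\qquad D(h)=\min\{G(h),F(h)\}.
\]
Define $G_n,F_n,D_n$ in the same way from $P_n$. We study
\[
\Delta_n(E)=\sup_{h\in E}|D_n(h)-D(h)|,\qquad \Delta_n=\Delta_n(M(T)).
\]
Since $|D_n-D|\le\max\{|G_n-G|,|F_n-F|\}$, and the hypotheses of our upper bounds are unchanged by $(Y,Z,E)\mapsto(-Y,-Z,-E)$, we prove those bounds only for $G_n-G$. The letters $c,C$ denote positive constants that may depend on the law of $(Y,Z)$ and on fixed parameters, but not on $n$, $h$ or $\eps$.

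A star denotes a measurable cover \cite[Section 1.2]{VW}. If $M(T)$ is $C([0,1]^d)$ or $D[0,1]$, then $\Delta_n$ is the supremum over a Polish space of a jointly Borel function. It is therefore universally measurable, and no cover is needed. Changing one observation changes $\Delta_n$ by at most $1/n$, so in these cases the bounded differences inequality \cite{McD} gives
\begin{equation}\label{conc}
P\bigl(\sqrt n\,|\Delta_n-\Ex\Delta_n|\ge r\bigr)\le2e^{-2r^2},\qquad r>0 .
\end{equation}
Thus each bound on $\Ex\Delta_n$ below comes with a sub-Gaussian tail bound.

The closest earlier work is \cite{KZ}, whose theorems we number as in the arXiv version. Gijbels and Nagy \cite{GN} gave counterexamples and sufficient conditions for the consistency of half-region depth and related depths, and Agostinelli \cite{Ag} treated a local version on equicontinuous sets. We know of no earlier result for this depth that is uniform over a whole path space, or that identifies a rate slower than $n^{-1/2}$. As in \cite{KZ}, we use bracketing and let $Z$ control the size of the brackets. The difference is that we approximate the functional $y\mapsto\sup_t(h(t)-y(t))$ on the paths of $Y$, and not $h$ itself. The passage from bracketing numbers to rates is known \cite{Du,Han}. Other borrowed ideas are credited where they are used.

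\section{Two Examples and a Reduction}

\subsection{Examples of inconsistency}
Consistency on all of $M(T)$ needs some assumption on each of $Z$ and $Y$.

\begin{exam}
Let $Y(t)=(t-U)^2$ on $[0,1]$ with $U$ uniform, and let $Z$ be $0$ or $2$ with equal probabilities. Put $h=\min\{X_i:i\le n,\ Z_i=2\}$. The sample paths with $Z_i=2$ lie above $h$ and the others lie below it. A new path has $X(U)\le2<h(U)$ a.s., so $D(h)=0$. Hence $\liminf\Delta_n\ge1/2$ a.s.
\end{exam}

\begin{exam}
Let $M(T)=\ell_\infty$, let the coordinates of $Y$ be i.i.d.\ uniform on $\{0,1\}$, and let $Z$ be standard normal. Put $h=1+\min_{i\le n}Y_i$. Then $X_i\succeq h$ if $Z_i\ge1$, and $X_i\preceq h$ if $Z_i\le0$. Almost surely $h=2$ on an infinite set, and a new copy of $Y$ vanishes somewhere on that set. Hence $D(h)\le P(Z\ge2)$, and $\liminf\Delta_n\ge P(1\le Z<2)$ a.s.
\end{exam}

\subsection{Reduction to the unsmoothed process}
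From now on the distribution function $\Psi$ of $Z$ is continuous. Then $Q(\delta)=\sup_x(\Psi(x+\delta)-\Psi(x))$ tends to $0$ as $\delta\downarrow0$, and $Q(\delta)\le L\delta$ if $Z$ has a density bounded by $L$. Define
\[
\varphi_h(y)=\sup_{t\in T}\,(h(t)-y(t)),
\]
so that $X\succeq h$ if and only if $Z\ge\varphi_h(Y)$. Clearly
\begin{equation}\label{lip}
|\varphi_h(y)-\varphi_g(x)|\le\|h-g\|_\infty+\|y-x\|_\infty .
\end{equation}
If $\sup h=0$, then also
\begin{equation}\label{trunc}
|\varphi_h(y)|\le\|y\|_\infty,\qquad\text{and}\qquad \varphi_h(y)=\varphi_{h\vee(-2R)}(y)\ \text{ when }\|y\|_\infty\le R .
\end{equation}

By a \emph{pair} we mean real measurable functions $\ell\le u$ of $Y$. Its \emph{width} is
\[
w(\ell,u)=\sup_{x\in\R}\Ex[\Psi(u+x)-\Psi(\ell+x)]\le\Ex Q(u-\ell).
\]
Let $E^\circ=\{h-\sup h:h\in E\}$. Let $\mathcal N(\eps,E)$ be the least number of pairs of width at most $\eps$ such that each $h\in E^\circ$ satisfies $\ell\le\varphi_h(Y)\le u$ for one of them, and write $\mathcal N(\eps)=\mathcal N(\eps,M(T))$. It is enough to have these inequalities on an event $\Omega_0$ determined by $Y$. Indeed, by \eqref{trunc} we may redefine the pair as $\mp\|Y\|_\infty$ off $\Omega_0$, which adds at most $P(\Omega_0^c)$ to its width.

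\begin{lem}\label{reduce}
The class $\{I(X\succeq h):h\in E\}$ is covered by $\lceil1/\eps\rceil\,\mathcal N(\eps,E)$ brackets whose ends are indicators and whose $L_1(P)$ size is at most $2\eps$.
\end{lem}

\begin{proof}
Let $k=\lceil1/\eps\rceil$ and fix one of the pairs. Since $Z-u$ has a continuous law, there are $-\infty=x_0<x_1<\dots<x_k=\infty$ with $P(x_{i-1}\le Z-u<x_i)=1/k$. Suppose that the pair encloses $\varphi_{h-\sup h}(Y)$ and that $\sup h\in[x_{i-1},x_i)$. Then
\[
I(Z-u\ge x_i)\le I(X\succeq h)\le I(Z-\ell\ge x_{i-1}),
\]
and the expectations of the outer terms differ by at most $1/k+w(\ell,u)$.
\end{proof}

The next lemma is a standard chaining estimate. For $\beta=0$ it is in \cite[Section 2.2]{Han}, and we give the proof because we need the logarithmic factors.

\begin{lem}\label{chain}
Let $\gamma>0$ and $\beta\ge0$. Suppose that $\log\mathcal N(\eps)\le C\eps^{-\gamma}\log^\beta(1/\eps)$ for $0<\eps\le1/2$, for both $(Y,Z)$ and $(-Y,-Z)$. Then for $n\ge2$,
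\[
\Ex\Delta_n^*\le C\begin{cases}n^{-1/2},&\gamma<1,\\ n^{-1/2}(\log n)^{1+\beta/2},&\gamma=1,\\ (n^{-1}\log^\beta n)^{1/(1+\gamma)},&\gamma>1.\end{cases}
\]
\end{lem}

\begin{proof}
For $k\ge1$, Lemma \ref{reduce} gives at most $e^{H_k}$ brackets of size $2^{-k}$, where $H_k=C2^{k\gamma}k^\beta$. For $f=I(X\succeq h)$ let $f_k$ be the upper end of a bracket containing $f$, and let $f_0=1$. Then
\[
(P_n-P)f\le2^{-J}+\sum_{k=1}^J(P_n-P)(f_k-f_{k-1}).
\]
As $h$ varies, $f_k-f_{k-1}$ ranges over at most $e^{2H_k}$ functions, each bounded by $1$ and with second moment at most $2^{1-k}$. Apply Bernstein's inequality and the maximal inequality \cite[Lemmas 2.2.9, 2.2.10]{VW}, and repeat the argument with the lower ends. This gives
\[
\Ex\bigl(\sup_h|G_n(h)-G(h)|\bigr)^*\le C\Bigl[2^{-J}+\sum_{k=1}^J\Bigl(\sqrt{\frac{2^{-k}H_k}{n}}+\frac{H_k}n\Bigr)\Bigr].
\]
Now take $2^J$ of order $(n/\log^\beta n)^{1/(1+\gamma)}$.
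\end{proof}

\section{Consistency over the Whole Space}

\begin{thm}\label{cons}
Let $Z$ have a continuous distribution function. Then $\Delta_n(E)^*\to0$ almost surely in each of the following cases.
\begin{enumerate}
\item[(i)] $E=M(T)$, and for every $\eps>0$ there is a sup-norm compact $K\subseteq M(T)$ with $P(Y\in K)\ge1-\eps$. This holds for every $Y$ if $T$ is a compact metric space and $M(T)=C(T)$.
\item[(ii)] $E=M(T)=D[0,1]$, and $Y$ is arbitrary.
\item[(iii)] Every sup-norm bounded subset of $E$ is totally bounded, and $Y$ is arbitrary.
\end{enumerate}
\end{thm}

\begin{proof}
A class with finite $L_1(P)$ bracketing numbers satisfies the uniform strong law, by the Blum--DeHardt theorem \cite[Theorem 2.4.1]{VW}. In view of Lemma \ref{reduce}, the conclusion holds whenever $\mathcal N(\eps,E)<\infty$ for all $\eps>0$. Fix $\eps$ and choose $\delta>0$ with $Q(3\delta)\le\eps$.

(i) By \eqref{lip} and \eqref{trunc}, the functions $\varphi_h$ with $\sup h=0$ are uniformly bounded and $1$-Lipschitz on $K$. By the Arzel\`a--Ascoli theorem, finitely many of them form a $\delta$-net for the rest in $C(K)$. Use the pairs $\varphi_g(Y)\mp\delta$ on $\{Y\in K\}$, with $\varphi_g$ in the net. This shows that $\mathcal N(2\eps)<\infty$.

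(ii) For $m\ge1$ let $t_j=j/m$. For $y\in D[0,1]$ and $1\le j\le m$ define the measurable function
\[
\theta_j(y)=\inf\{t\in[t_{j-1},t_j):|y(t)-y(t_{j-1})|>\delta\}\wedge t_j .
\]
Let $y^m$ equal $y(t_{j-1})$ on $[t_{j-1},\theta_j)$, equal $y(t_j-)$ on $[\theta_j,t_j)$, and equal $y(1)$ at $1$. There is a finite partition of $[0,1)$ into intervals $[a,b)$ on each of which $y$ oscillates by at most $\delta$. Once $1/m$ is less than their shortest length, each $[t_{j-1},t_j)$ meets at most two of them, and $[\theta_j,t_j)$ lies within one. Hence $\|y-y^m\|_\infty\le\delta$ for all large $m$. We may therefore fix $m$ and $R$ so that
\[
\Omega_0=\{\|Y\|_\infty\le R,\ \|Y-Y^m\|_\infty\le\delta\}
\]
has probability at least $1-\eps$.

Let $\sup h=0$. Working on $\Omega_0$, we may assume by \eqref{trunc} that $h\ge-2R$. Put
\[
a_j(\theta)=\sup_{[t_{j-1},\theta)}h,\qquad b_j(\theta)=\sup_{[\theta,t_j)}h,
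\]
with $\sup\emptyset=-2R$. On $\Omega_0$, $\varphi_h(Y)$ is within $\delta$ of $\varphi_h(Y^m)$, which is the maximum of the $2m+1$ quantities
\begin{equation}\label{terms}
h(1)-Y(1),\qquad a_j(\theta_j)-Y(t_{j-1}),\qquad b_j(\theta_j)-Y(t_j-).
\end{equation}
The functions $a_j$ and $b_j$ are monotone with values in $[-2R,0]$. Such functions have finite $L_1$ bracketing numbers under every probability law on the line \cite[Theorem 2.7.5]{VW}, in particular under the law of $\theta_j(Y)$. Bracket each $a_j$, each $b_j$, and the constant $h(1)$ with size $\eps\delta/(2m+1)$. Substitute the lower ends in \eqref{terms} and take the maximum, and do the same with the upper ends. We obtain finitely many pairs $(\ell,u)$ with $\Ex(u-\ell)\le\eps\delta$, one of which satisfies $\ell-\delta\le\varphi_h(Y)\le u+\delta$ on $\Omega_0$. Since
\[
w(\ell-\delta,u+\delta)\le Q(3\delta)+P(u-\ell>\delta)\le2\eps,
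\]
it follows that $\mathcal N(3\eps)<\infty$.

(iii) Let $E_r=\{h\in E:\|h\|_\infty\le r\}$. Then $E_r^\circ$ is totally bounded, so \eqref{lip} gives $\mathcal N(\eps,E_r)<\infty$, and $\Delta_n(E_r)^*\to0$ a.s. The remaining $h$ are handled as in \cite{LR,KZ}. If $\|h\|_\infty>r$, one of the events $\{X\succeq h\}$ and $\{X\preceq h\}$ is contained in $\{\|X\|_\infty>r\}$. Hence $\limsup\Delta_n(E)^*\le P(\|X\|_\infty>r)$ a.s., and we let $r\to\infty$.
\end{proof}

\begin{rem}
In cases (i) and (ii) the function $h$ may depend on the data in any way. In particular $\max_{i\le n}|D_n(X_i)-D(X_i)|\to0$ a.s., and any maximizer $\hat h_n$ of $D_n$ satisfies $D(\hat h_n)\to\sup D$ a.s.
\end{rem}

\section{Asymptotics for H\"older Fields}

\subsection{Upper bounds and a limit law}
Let $T=[0,1]^d$ and $M(T)=C(T)$. For $0<s\le1$, let $\|y\|_s$ be $\|y\|_\infty$ plus the $s$-H\"older constant of $y$. For $1<s\le2$, let it be $\|y\|_\infty+\|\nabla y\|_\infty$ plus the $(s-1)$-H\"older constant of $\nabla y$. Write
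\[
H_{n,1}=\sqrt n(G_n-G),\qquad H_{n,2}=\sqrt n(F_n-F).
\]

\begin{thm}\label{holder}
Let $0<s\le2$. Suppose that $\Ex\|Y\|_s^p<\infty$ for some $p>1$ and that $Z$ has a bounded density. Then for $n\ge2$,
\begin{equation}\label{hrate}
\Ex\Delta_n\le C\begin{cases}n^{-1/2},&s>d,\\ n^{-1/2}\log n,&s=d,\\ n^{-s/(s+d)},&s<d.\end{cases}
\end{equation}
If $s>d$, then $(H_{n,1},H_{n,2})$ converges weakly in $\ell_\infty(C(T))^2$ to a tight centered Gaussian process $(\Gamma_1,\Gamma_2)$, and
\begin{equation}\label{limit}
\sqrt n\,\Delta_n\Rightarrow\max\Bigl\{\sup_{h:\,G(h)\le F(h)}|\Gamma_1(h)|,\ \sup_{h:\,F(h)\le G(h)}|\Gamma_2(h)|\Bigr\}.
\end{equation}
Moreover, the finite dimensional distributions of $\sqrt n(D_n-D)$ then converge to those of the process equal to $\Gamma_1$ where $G<F$, to $\Gamma_2$ where $F<G$, and to $\min\{\Gamma_1,\Gamma_2\}$ where $F=G$.
\end{thm}

The main step replaces an arbitrary $h$ by an envelope that inherits regularity from the paths. This is a double conjugation, and the same device is used to bound the entropy of potentials in empirical optimal transport \cite{HSM}.

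\begin{lem}\label{envelope}
Let $K=\{y:\|y\|_s\le1\}$ and $0<\delta\le1$. There is a set of at most $\exp(C\delta^{-d/s})$ continuous functions with the following property. For each $h$ with $\sup h=0$, some member $g$ satisfies $\sup_{y\in K}|\varphi_h(y)-\varphi_g(y)|\le2\delta$.
\end{lem}

\begin{proof}
For $y\in K$ let $p_y=0$ if $s\le1$, and $p_y=\nabla y$ if $s>1$. Put $A=\delta^{1-2/s}\ge1$. Considering separately $|t-r|^s\le\delta$ and $|t-r|^s>\delta$, we find that for $r,t\in T$,
\begin{equation}\label{taylor}
|y(t)-y(r)-p_y(r)\cdot(t-r)|\le|t-r|^s\le\delta+A|t-r|^2 .
\end{equation}
Define
\[
\bar h(t)=\inf_{y\in K,\ r\in T}\bigl[\varphi_h(y)+y(r)+p_y(r)\cdot(t-r)+A|t-r|^2\bigr].
\]
Since $\varphi_h(y)+y(t)\ge h(t)$, inequality \eqref{taylor} gives $\bar h\ge h-\delta$. Taking $r=t$ gives $\bar h\le\varphi_h(y)+y$ for each $y\in K$. Therefore
\[
\varphi_h(y)-\delta\le\varphi_{\bar h}(y)\le\varphi_h(y),\qquad y\in K .
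\]
Because $|\varphi_h|\le1$ on $K$, the function $|t|^2-\bar h(t)/A$ is a supremum of affine functions whose coefficients are bounded in terms of $d$ alone. It is thus convex, and its supremum norm and Lipschitz constant are bounded in terms of $d$. By Bronshtein's theorem (\cite{Br}, \cite[Corollary 2.7.10]{VW}), such functions on $[0,1]^d$ have a sup-norm $\eta$-net of size at most $\exp(C\eta^{-d/2})$. Taking $\eta=\delta/A=\delta^{2/s}$ gives a $\delta$-net of the required size for the functions $\bar h$, and \eqref{lip} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Let $\Omega_0=\{\|Y\|_s\le1\}$, and let $\Omega_k=\{2^{k-1}<\|Y\|_s\le2^k\}$ for $k\ge1$. Put $\delta_k=\eps2^{k(p-1)}$. Let $\sup h=0$, and note that $\varphi_h(Y)=2^k\varphi_{2^{-k}h}(2^{-k}Y)$. For each of the finitely many $k$ with $\delta_k<1$, let $g_k$ be given by Lemma \ref{envelope} for $2^{-k}h$ and $\delta_k$, and define $\ell,u$ on $\Omega_k$ as
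\[
2^k\bigl(\varphi_{g_k}(2^{-k}Y)\mp2\delta_k\bigr).
\]
On the other $\Omega_k$ define them as $\mp2^k$, and on the null set $\{\|Y\|_s=\infty\}$ as $\mp\|Y\|_\infty$. Then $\ell\le\varphi_h(Y)\le u$, and
\[
\Ex(u-\ell)\le4\eps\sum_{k\ge0}2^{kp}P(\Omega_k)\le4\eps\bigl(1+2^p\Ex\|Y\|_s^p\bigr).
\]
The logarithm of the number of pairs used is at most $C\sum_k\delta_k^{-d/s}\le C\eps^{-d/s}$. As $Z$ has a bounded density, $\log\mathcal N(\eps)\le C\eps^{-d/s}$, and Lemma \ref{chain} gives \eqref{hrate}.

Now let $s>d$. For brackets of indicators the $L_2$ size is the square root of the $L_1$ size. By Lemma \ref{reduce}, the class of all $I(X\succeq h)$ and $I(X\preceq h)$ therefore satisfies
\[
\int_0^1\bigl(\log N_{[\,]}(x,L_2(P))\bigr)^{1/2}dx\le C\int_0^1x^{-d/s}dx<\infty .
\]
By Ossiander's theorem \cite{Os} this class is Donsker, which gives the weak convergence of $(H_{n,1},H_{n,2})$. With $a=G-F$ we have
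\begin{equation}\label{Vn}
V_n:=\sqrt n(D_n-D)=\min\{H_{n,1}+\sqrt n\,a^+,\ H_{n,2}+\sqrt n\,a^-\},
\end{equation}
and the finite dimensional limits follow.

To prove \eqref{limit}, let $M_n$ be its right side with $H_{n,i}$ in place of $\Gamma_i$. By the continuous mapping theorem it suffices to show that $\sqrt n\Delta_n-M_n\to0$ in probability. For fixed $h$ and real $x$, the function $x\mapsto a(h+x)$ is continuous and nonincreasing, with limits $1$ and $-1$. For $0<\eta<1$ let
\[
\omega_n(\eta)=\sup|H_{n,i}(h+x)-H_{n,i}(h)|,
\]
the supremum being over $i=1,2$ and all $h,x$ with $|a(h+x)-a(h)|\le\eta$. The half-regions are monotone in $x$, so such a shift changes each indicator by at most $\eta$ in $L_1(P)$. By asymptotic equicontinuity,
\[
\lim_{\eta\downarrow0}\limsup_nP^*(\omega_n(\eta)>\eps)=0\qquad\text{for all }\eps>0 .
\]

With probability tending to one, $\sup|H_{n,1}|+\sup|H_{n,2}|\le\eta\sqrt n$. On this event \eqref{Vn} gives $V_n=H_{n,1}$ where $a\le-\eta$, and $V_n=H_{n,2}$ where $a\ge\eta$. If $|a(h)|<\eta$, shift $h$ to a point where $a=0$ to get
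\[
|V_n(h)|\le\max_i|H_{n,i}(h)|\le M_n+\omega_n(\eta).
\]
Conversely, if $-\eta<a(h)\le0$, shift $h$ to a point where $a=-\eta$ to get $|H_{n,1}(h)|\le\sqrt n\Delta_n+\omega_n(\eta)$. The same argument applies to $H_{n,2}$ when $0\le a(h)<\eta$. Thus $|\sqrt n\Delta_n-M_n|\le\omega_n(\eta)$ on this event, and \eqref{limit} follows.
\end{proof}

\begin{rem}
Let $Y$ be arbitrary and let $Z$ have a density bounded by $L$. Then \eqref{lip} gives $\mathcal N(4L\eps,E)\le N(E,\eps,\|\cdot\|_\infty)$. Under \eqref{KZent}, Lemma \ref{reduce}, Ossiander's theorem and \eqref{Vn} therefore give the conclusions of Theorem 2 of \cite{KZ} with no smoothness assumption on the density.
\end{rem}

\subsection{Lower bounds}
We obtain lower bounds by fitting $h$ to the sample. This is a classical way of showing that a class of sets is too large for the central limit theorem; see \cite{Du}. Let $\lambda$ denote Lebesgue measure.

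\begin{prop}\label{lower}
Let $M(T)$ be $C([0,1]^d)$ or $D[0,1]$, and let $Z$ have a bounded density that is positive almost everywhere. Suppose there is a random point $\tau$, determined by $Y$ and with an absolutely continuous law, such that a.s.\ $Y(\tau)=\inf Y$. In the cadlag case it suffices that $Y(\tau)\wedge Y(\tau-)=\inf Y$. Suppose also that for some $\gamma>0$,
\begin{equation}\label{nearmin}
\Ex\,\lambda\{t:Y(t)<\inf Y+\eps\}\le C_0\eps^\gamma,\qquad0<\eps\le1 .
\end{equation}
Then $\Ex\Delta_n\ge c\,n^{-1/(1+\max(\gamma,1))}$ for all large $n$.
\end{prop}

\begin{proof}
Let $L$ bound the density of $Z$, and let $W=\inf X=Z+\inf Y$ and $W_i=\inf X_i$. Then $W$ has an almost everywhere positive density. Choose a Lebesgue point $a$ at which this density is positive, so large that $G(a-1)<F(a-1)$. There is $b>0$ with $P(a-\eps\le W<a)\ge b\eps$ for all small $\eps$.

If $a-1\preceq h\preceq a$, then $G(h)\le G(a-1)<F(a-1)\le F(h)$, so $D(h)=G(h)$. Likewise $D_n(h)=G_n(h)$ for all such $h$ on the event $\{G_n(a-1)\le F_n(a-1)\}$. By Hoeffding's inequality, the complement of this event has probability at most $e^{-cn}$. Since $0<G(a)<1$, taking $h\equiv a$ gives $\Ex\Delta_n\ge cn^{-1/2}$ for large $n$.

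Next, for small $\eps>0$, let
\[
\mathcal I=\{i\le n:a-\eps\le W_i<a\},\qquad h_n=a\wedge\min_{i\in\mathcal I}X_i,\qquad\mathcal U=\{t:h_n(t)<a\}.
\]
Then $h_n\in M(T)$, $a-\eps\preceq h_n\preceq a$, and
\begin{equation}\label{gain}
G_n(h_n)-G_n(a)\ge|\mathcal I|/n .
\end{equation}
The set $\mathcal U$ lies in the union over $i\in\mathcal I$ of the sets $\{t:Y_i(t)<\inf Y_i+\eps\}$. Since $P(i\in\mathcal I\mid Y_i)\le L\eps$, condition \eqref{nearmin} gives
\begin{equation}\label{EU}
\Ex\lambda(\mathcal U)\le LC_0\,n\eps^{1+\gamma}.
\end{equation}

Hold the sample fixed and consider a new path with $X\succeq h_n$ and $W<a$. It has $W\ge a-\eps$, and almost surely $\tau\in\mathcal U$. In the cadlag case this uses the fact that $\tau$ a.s.\ avoids the countably many jumps of $h_n$. Let $\rho$ be the density of $\tau$. Conditioning on $Y$, we get for any $\Lambda>0$
\begin{equation}\label{loss}
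G(h_n)-G(a)\le L\eps\int_{\mathcal U}\rho\,d\lambda\le L\eps\Bigl(\Lambda\,\lambda(\mathcal U)+\int_{\{\rho>\Lambda\}}\rho\,d\lambda\Bigr).
\end{equation}
Choose $\Lambda$ with $L\int_{\{\rho>\Lambda\}}\rho\,d\lambda\le b/4$, and then $\eps$ with $L^2C_0\Lambda\,n\eps^{1+\gamma}=b/4$. Since $\Ex G_n(a)=G(a)$, combining \eqref{gain}, \eqref{EU} and \eqref{loss} gives $\Ex[G_n(h_n)-G(h_n)]\ge b\eps/2$. Hence $\Ex\Delta_n\ge b\eps/2-e^{-cn}\ge cn^{-1/(1+\gamma)}$ for large $n$.
\end{proof}

\begin{cor}\label{sharp}
Let $0<s\le2$ with $s\ne d$, and let $Z$ be as in Proposition \ref{lower}. The order in \eqref{hrate} is attained by $Y(t)=|t-U|^s$, where $U$ is uniform on $[0,1]^d$.
\end{cor}

\begin{proof}
Here $\|Y\|_s$ is bounded, $\tau=U$, and \eqref{nearmin} holds with $\gamma=d/s$.
\end{proof}

For $s=2$ these paths are polynomials. Thus when $d\ge3$, no amount of additional smoothness improves the rate $n^{-2/(2+d)}$.

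\section{Brownian Motion and Symmetric Stable Processes}

In this section $T=[0,1]$. Either $Y$ is standard Brownian motion, $M(T)=C[0,1]$ and $\alpha=2$, or $Y$ is a non-degenerate symmetric $\alpha$-stable L\'evy process with $0<\alpha<2$ and $M(T)=D[0,1]$. In both cases $Y(0)=0$. Theorem \ref{holder} gives only exponents below $1/3$ for Brownian motion, and it does not apply to processes with jumps.

\begin{thm}\label{levy}
Let $Z$ have a bounded density that is positive almost everywhere. For all large $n$,
\begin{align*}
cn^{-1/3}&\le\Ex\Delta_n\le Cn^{-1/3}&&\text{if }\alpha=2,\\
cn^{-1/(1+\alpha)}&\le\Ex\Delta_n\le C(n^{-1}\log n)^{1/(1+\alpha)}&&\text{if }1<\alpha<2,\\
cn^{-1/2}&\le\Ex\Delta_n\le Cn^{-1/2}(\log n)^2&&\text{if }0<\alpha\le1.
\end{align*}
For Brownian motion, with probability one,
\begin{equation}\label{as}
c\le\liminf_{n\to\infty}n^{1/3}\Delta_n\le\limsup_{n\to\infty}n^{1/3}\Delta_n\le C .
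\end{equation}
The upper bounds hold without positivity of the density.
\end{thm}

We need three lemmas. The first two bound the effect of discretizing time, uniformly over all barriers. For a constant barrier the Brownian discretization error is described in \cite{AGP}. Our comparison is inspired by Doney \cite{Do}, who bounds a L\'evy process between random walks with independent random starting points, using exponential time steps. We need deterministic steps.

\begin{lem}\label{onestep}
Let $S=\sup_{[0,1]}Y$. There is a positive random variable $\zeta$, independent of $Y$, such that with $\Sigma=\zeta+Y(1)$,
\begin{equation}\label{dom}
P(S>x,\ \Sigma\in B)\le P(\zeta>x,\ \Sigma\in B)
\end{equation}
for all real $x$ and Borel sets $B$. If $\alpha=2$, one may take $\zeta-1$ exponential with mean one. If $\alpha<2$, one may take $P(\zeta>z)=(\kappa/z)^\alpha$ for $z\ge\kappa$, with $\kappa$ sufficiently large.
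\end{lem}

\begin{proof}
Let $p$ be the density of $Y(1)$.

Suppose first that $\alpha=2$. The claim is trivial for $x\le1$. For $x>1$, the reflection principle shows that $P(S>x,\,Y(1)\in dy)$ has density
\[
p(x+|y-x|)\le e^{-(x-1)}p(1+|y-x|)\le e^{-(x-1)}p(y-x+1).
\]
The left side of \eqref{dom} is therefore at most $e^{-(x-1)}P(\Sigma+x-1\in B)$. By lack of memory of the exponential law, this equals the right side.

Now let $\alpha<2$. We use the standard fact that $p(y)$ lies between two positive multiples of $(1+|y|)^{-1-\alpha}$. By scaling, it implies
\begin{equation}\label{local}
P(Y(t)\in[y,y+1])\le Cp(y),\qquad0\le t\le1,\ y\in\R .
\end{equation}
Let $\kappa\ge2$, and let $g(z)=\alpha\kappa^\alpha z^{-1-\alpha}I(z>\kappa)$ be the density of $\zeta$. The constants in the rest of this proof do not depend on $\kappa$ or $x$. We have
\begin{equation}\label{gavg}
g(z)\le C\int_0^1g(z+r)\,dr,\qquad z\in\R .
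\end{equation}
Together with \eqref{local}, this gives for $0\le t\le1$
\begin{equation}\label{gconv}
\Ex g(z-Y(t))\le C\int g(z-y)P(Y(t)\in[y,y+1])\,dy\le C(g*p)(z).
\end{equation}

We may assume $x>\kappa$. Let $\sigma=\inf\{t:Y(t)>x\}$ and $\nu(dy)=P(\sigma\le1,\,Y(\sigma)\in dy)$. This measure is carried by $[x,\infty)$. By the strong Markov property and \eqref{gconv}, the left side of \eqref{dom} is at most $C\int_B\nu*g*p\,d\lambda$. The strong Markov property and scaling also give, for $y\ge1$,
\[
\nu([y,y+1])\,P(|Y(1)|\le1)\le P(Y(1)\in[y-1,y+2])\le Cy^{-1-\alpha}.
\]
In particular $\nu(\R)\le C\kappa^{-\alpha}$.

The function $\nu*g$ vanishes on $(-\infty,x]$. For $z>x$, split $\int g(z-y)\,\nu(dy)$ at $y=z/2$. The part with $y\le z/2$ is at most $2^{1+\alpha}g(z)\nu(\R)$. By \eqref{gavg} and Fubini's theorem, the other part is at most
\[
C\sup_{y\ge z/2}\nu([y,y+1])\le Cz^{-1-\alpha}\le C\kappa^{-\alpha}g(z).
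\]
Thus $\nu*g\le C\kappa^{-\alpha}gI_{(x,\infty)}$. The right side of \eqref{dom} is $\int_B(gI_{(x,\infty)})*p\,d\lambda$, so \eqref{dom} holds for large $\kappa$.
\end{proof}

For $m\ge1$ let $t_j=j/m$ and $I_j=[t_{j-1},t_j]$. Given $v_1,\dots,v_m\in[-\infty,\infty)$, not all equal to $-\infty$, put
\[
V=\max_j(v_j-Y(t_{j-1})),\quad V^-=\max_j\bigl(v_j-\sup_{I_j}Y\bigr),\quad V^+=\max_j\bigl(v_j-\inf_{I_j}Y\bigr).
\]
We write $\le_{st}$ for the usual stochastic order.

\begin{lem}\label{grid}
With $\zeta$ as in Lemma \ref{onestep},
\[
V-m^{-1/\alpha}\zeta\le_{st}V^-\qquad\text{and}\qquad V^+\le_{st}V+m^{-1/\alpha}\zeta .
\]
\end{lem}

\begin{proof}
By scaling we may take the intervals to have length one and drop the factor $m^{-1/\alpha}$. Let $(\xi_j,S_j)$ be the increment of $Y$ over the $j$th interval and the supremum there of $Y-Y(j-1)$. These are i.i.d.\ copies of $(Y(1),S)$. Starting from $R_{m+1}=R^-_{m+1}=-\infty$, define
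\[
R_j=\max\{v_j,\ R_{j+1}-\xi_j\},\qquad R_j^-=\max\{v_j-S_j,\ R_{j+1}^--\xi_j\}.
\]
Then $R_1=V$ and $R_1^-=V^-$. We show by backward induction that $R_j-\zeta\le_{st}R_j^-$. If this holds for $j+1$, then independence gives
\[
R_j^-\ge_{st}\max\{v_j-S_j,\ R_{j+1}-\Sigma_j\},\qquad\text{where }\Sigma_j=\zeta+\xi_j .
\]
Given $R_{j+1}=r$, the probability that the right side is less than $x$ equals $P(S_j>v_j-x,\ \Sigma_j>r-x)$. By \eqref{dom} this is at most $P(\zeta>v_j-x,\ \Sigma_j>r-x)$, which is the conditional probability that $R_j-\zeta<x$. This completes the induction.

For $V^+$, replace $Y$ by $-Y$, which has the same law. The recursions become
\[
R_j=\max\{v_j,\ R_{j+1}+\xi_j\},\qquad R_j^+=\max\{v_j+S_j,\ R_{j+1}^++\xi_j\}.
\]
The same induction gives $R_j^+\le_{st}R_j+\zeta$, because
\[
P(\max\{v_j+S_j,\,r+\Sigma_j\}>x)=P(\Sigma_j>x-r)+P(S_j>x-v_j,\ \Sigma_j\le x-r),
\]
and by \eqref{dom} this does not decrease when $S_j$ is replaced by $\zeta$.
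\end{proof}

The third lemma removes the logarithm in the Brownian case. It rests on the Brownian form of Burke's output theorem \cite{HW,OY}, which states the following. Let $B$ and $W$ be independent standard Brownian motions indexed by $\R$, let $\mu>0$, and put
\[
q(t)=\sup_{r\le t}\bigl[B(t)-B(r)+W(t)-W(r)-\mu(t-r)\bigr].
\]
Then $B'(t)=B(t)+q(0)-q(t)$ is a standard Brownian motion. Note that $q(0)$ is exponential with mean $1/\mu$.

\begin{lem}\label{burke}
Let $v:[0,1]\to[-\infty,\infty)$ be bounded above and not identically $-\infty$, and let $v^\mu(r)=\sup_t(v(t)-\mu|t-r|)$. Then
\[
\Ex\varphi_{v^\mu}(B)\le\Ex\varphi_v(B)+2/\mu .
\]
\end{lem}

\begin{proof}
For $0\le r\le t\le1$,
\begin{align*}
\varphi_v(B')+q(0)&\ge v(t)-B(t)+q(t)\\
&\ge v(t)-\mu(t-r)-B(r)+W(t)-W(r).
\end{align*}
Integrate over $W$ with $B$ fixed, take the supremum over $r\le t$, and then integrate over $B$. With $v_1(r)=\sup_{t\ge r}(v(t)-\mu(t-r))$, we obtain
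\[
\Ex\varphi_{v_1}(B)\le\Ex\varphi_v(B')+1/\mu=\Ex\varphi_v(B)+1/\mu .
\]
Since $B(1-t)-B(1)$ is a Brownian motion on $[0,1]$ and $\Ex B(1)=0$, the same inequality holds with time reversed. Applied to $v_1$, it gives $\Ex\varphi_{v_2}(B)\le\Ex\varphi_{v_1}(B)+1/\mu$, where $v_2(r)=\sup_{t\le r}(v_1(t)-\mu(r-t))$. Finally, $v^\mu\le v_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levy}]
Let $L$ bound the density of $Z$.

\emph{Upper bound for $\alpha=2$.} Fix $m$, and put $\eps=m^{-1/2}$ and $\mu=1/\eps$, so that $\mu/m=\eps$. For $h$ with $\sup h=0$ define
\[
k_j=\bigl\lceil\eps^{-1}\sup_{I_j}h\bigr\rceil,\qquad\tilde k_j=\max_i(k_i-|i-j|),\qquad A=\{j:\tilde k_j=k_j\}.
\]
By the triangle inequality, any $i$ that attains the maximum defining $\tilde k_j$ belongs to $A$. Hence $\tilde k_j=\max_{i\in A}(k_i-|i-j|)$. The integer sequence $\tilde k$ has maximum $0$ and steps in $\{-1,0,1\}$. So as $h$ varies there are at most $3^{m-1}2^m\le6^m$ possibilities for $(\tilde k,A)$.

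Let $v_j=\eps k_j$ for $j\in A$ and $v_j=-\infty$ otherwise. Let $v$ be the function equal to $v_j$ at $t_{j-1}$ and to $-\infty$ elsewhere. It depends only on $(\tilde k,A)$, and $\varphi_v(Y)=V$. For $t\in I_j$,
\[
h(t)\le\eps\tilde k_j=v^\mu(t_{j-1})\le v^\mu(t)+\eps .
\]
Also $\sup_{I_j}h\ge v_j-\eps$ for each $j$. Consequently
\[
\ell:=V^--\eps\le\varphi_h(Y)\le\varphi_{v^\mu}(Y)+\eps=:u .
\]
Since $\Ex\zeta=2$, Lemma \ref{grid} gives $\Ex\ell\ge\Ex V-3\eps$. Lemma \ref{burke} gives $\Ex u\le\Ex V+3\eps$. The pair therefore has width at most $6L\eps$, and
\[
\mathcal N(6Lm^{-1/2})\le6^m .
\]
Lemma \ref{chain} now applies with $\gamma=2$ and $\beta=0$.

\emph{Upper bounds for $\alpha<2$.} Let $0<\eps\le1/2$ and $R=\eps^{-1/\alpha}$. By L\'evy's inequality, $P(\|Y\|_\infty>R)\le C\eps$. For $h$ with $\sup h=0$ let
\[
v_j=\eps\bigl\lceil\eps^{-1}\sup_{I_j}(h\vee(-2R))\bigr\rceil .
\]
There are at most $(2+2R/\eps)^m$ such vectors. By \eqref{trunc}, $V^--\eps\le\varphi_h(Y)\le V^+$ on $\{\|Y\|_\infty\le R\}$. Since $\Psi$ is nondecreasing, Lemma \ref{grid} gives
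\begin{align*}
w(V^--\eps,V^+)&\le\sup_x\Ex\bigl[\Psi(V+m^{-1/\alpha}\zeta+x)-\Psi(V-m^{-1/\alpha}\zeta-\eps+x)\bigr]\\
&\le C\eps+C\,\Ex\min\{1,m^{-1/\alpha}\zeta\}.
\end{align*}
The last expectation is $O(m^{-1/\alpha})$ if $\alpha>1$, and $O(m^{-1}\log(2m))$ if $\alpha\le1$. Take $m=\lceil\eps^{-\alpha}\rceil$ in the first case and $m=\lceil\eps^{-1}\log(1/\eps)\rceil$ in the second. Then $\log\mathcal N(C\eps)\le Cm\log(1/\eps)$. Lemma \ref{chain} applies with $(\gamma,\beta)=(\alpha,1)$ and $(\gamma,\beta)=(1,2)$, respectively.

\emph{Lower bounds.} We use two classical facts about symmetric stable processes, including Brownian motion \cite[Theorem VI.13 and Proposition VIII.2]{Be}. The time $\tau$ at which the infimum over $[0,1]$ is attained, possibly as a left limit, has the arcsine law. Also $P(S\le x)\le Cx^{\alpha/2}$ for all $x>0$.

Fix $0<t<1$. The variables $\sup_{0\le r\le t}(Y(t)-Y(r))$ and $\sup_{t\le r\le1}(Y(t)-Y(r))$ are independent. By time reversal, symmetry and scaling, they have the laws of $t^{1/\alpha}S$ and $(1-t)^{1/\alpha}S$. Hence
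\[
P(Y(t)<\inf Y+\eps)\le C\eps^\alpha(t(1-t))^{-1/2}.
\]
Integrating in $t$ gives \eqref{nearmin} with $\gamma=\alpha$, and Proposition \ref{lower} yields all three lower bounds.

Finally, \eqref{conc} and the Borel--Cantelli lemma show that almost surely $\Delta_n-\Ex\Delta_n=O(\sqrt{n^{-1}\log n})$. This proves \eqref{as}.
\end{proof}

\begin{rem}
For $\alpha>1$ and $Z$ as in Theorem \ref{levy}, the same concentration argument gives $\sqrt n\Delta_n\to\infty$ a.s. Thus for these processes the restriction on $E$ can be removed from the consistency theorem of \cite{KZ}, but not from its $\sqrt n$ theorem.
\end{rem}

\end{document}
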